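# Growth laws for surface-area and wrinkling in buoyant shear layers

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

When heavy fluid lies above light fluid, gravity draws the surface between them out into fingers. The area and curvature of this surface affect how quickly the fluids mix or react. From simulations of a buoyant shear layer, Geurts [1] reported that the area and the wrinkling (the total absolute mean curvature) develop in step. Both grew algebraically, with exponents that increased with the Schmidt number. Later simulations have followed the area of scalar isosurfaces in unstratified layers [2].

Rigorous estimates of level-set areas go back to [3, 4]. The closest result is that of Kalinin, Menon and Wu [5], who adapt the method of [6]. For inviscid miscible Rayleigh–Taylor flow without shear, they bound the area, averaged over levels and time, by a multiple of $t^{3/2}$. They do not estimate curvature or construct solutions that reach this bound. Growth of perimeter and curvature has been proved for two-dimensional interfaces without diffusion [7, 8].

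Here we treat the three-dimensional layer with shear, viscosity and diffusion. For every classical solution, the mean area is bounded by a $t^{3/2}$ law and the mean wrinkling by a $t^{7/4}$ law. The Schmidt number enters these laws only through the prefactor. In a periodic cell the growth stops, and buoyancy contributes an area of at most the order of the Rayleigh number.

We then construct unforced solutions which start from an almost flat diffuse layer and attain both area bounds up to logarithms. In one family the wrinkling is proportional to the area. In a second family the same area is produced with bounded wrinkling. The correspondence observed in [1] therefore occurs in true solutions, but does not hold for all of them.

## 2 Geometry of level-sets and governing equations

We use the incompressible form of the model in [1], with period $L=2\pi\ell$ in $x_1,x_2$ and with $z\in\mathbb R$:

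$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=\nu\Delta\mathbf u-gc\,\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\qquad \partial_tc+\mathbf u\cdot\nabla c=D\Delta c. \tag{1}
$$

Here $\mathbf u=(u_1,u_2,w)$, and $0\le c\le1$ is the fraction of heavy fluid. We put

$$
Sc=\nu/D,\qquad Re=U\ell/\nu,\qquad Ra=g\ell^3/(\nu D).
$$

In the notation of [1], $g=\alpha/Fr^2$, and the Schmidt parameter used there is $1/D$.

Let $\chi$ be the indicator function of $z>0$. Solutions are classical, with $\mathbf u$ smooth up to $t=0$. The fields $\mathbf u-U\operatorname{sign}(z)\mathbf e_1$ and $c-\chi$, where $U\ge0$, decay exponentially as $|z|\to\infty$, as do their derivatives. The initial scalar $c_0$ has bounded variation and may be the step $\chi$. Incompressibility implies that $w$ has zero horizontal mean.

Write $\langle f\rangle=L^{-2}\int f\,d\mathbf x$, and let an overbar denote the time average over $[0,t]$. The symbols $C$, $O$, $\lesssim$ and $\asymp$ involve absolute constants only.

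Put $\mathbf n=\nabla c/|\nabla c|$ and $\kappa=\nabla\cdot\mathbf n$. The mixing-efficiency and the wrinkling of the level $\gamma$ are

$$
\eta(\gamma,t)=L^{-2}\int_{c=\gamma}dS,\qquad W(\gamma,t)=L^{-2}\int_{c=\gamma}|\kappa|\,dS .
$$

The level studied in [1] is $\gamma=1/2$. By the coarea formula, the means over $0<\gamma<1$ are

$$
\eta_m=\langle|\nabla c|\rangle\ge1,\qquad W_m=\langle|\kappa||\nabla c|\rangle .
$$

The thickness $h$ of the layer is defined through the released potential energy:

$$
P=\langle(\chi-c)z\rangle,\qquad h(t)=\max_{s\le t}\sqrt{2P(s)}.
$$

Integration by parts gives

$$
P'=D+F,\qquad F=-\langle wc\rangle. \tag{2}
$$

The initial state enters only through

$$
d=h(0),\qquad \eta_0=\eta_m(0),\qquad E_0=\langle|\mathbf u_0-U\operatorname{sign}(z)\mathbf e_1|^2\rangle .
$$

Finally, $\varphi$ and $\Phi$ denote the standard normal density and distribution function. The profile $\Phi(z/d)$ has $P=d^2/2$.

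## 3 Limits to buoyancy effects in turbulent mixing

For a given time $t>0$ define

$$
\tau=\min\Big\{t,\ \ell\sqrt{t/\nu},\ \frac{\ell^2}{\sqrt{\nu D}}\Big\},\qquad \delta=\sqrt{\nu t}+U\min\{t,\ell^2/\nu\},\qquad E=E_0+U^2\delta,
$$

$$
H=d+\sqrt{Dt}+g\tau^2+(E\tau^2)^{1/3},\qquad G=\sqrt{H(E+gH^2)}.
$$

**Theorem 1.** *Every solution on $[0,t]$ satisfies $h(t)\lesssim H$ and*

$$
\overline{\eta_m^2}\le\frac{P(t)}{Dt}\le1+C\,\frac{d^2+G\tau}{Dt}\lesssim\frac{H^2}{Dt}, \tag{3}
$$

$$
\overline{W_m^2/\eta_m}\le\frac2{Dt}\Big(\eta_0-1+\frac{CG}{\sqrt{\nu D}}\Big). \tag{4}
$$

*Proof.* **Area.** Let $I=\varphi\circ\Phi^{-1}$ be the Gaussian isoperimetric function [9]. It satisfies $I''=-1/I$, $I'(\Phi(y))=-y$ and $0\le I\le\varphi(0)$. Put $J=\langle I(c)\rangle$. For any $b>0$, concavity gives

$$
I(c)\le\varphi(z/b)-(z/b)\big(c-\Phi(z/b)\big).
$$

Integration yields $J\le b/2+P/b$, and hence $J\le\sqrt{2P}$. The scalar equation gives

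$$
J'=D\langle|\nabla c|^2/I(c)\rangle .
$$

To justify this in integrated form, replace $I$ by the function $I_N$ with $I_N''=-\min\{1/I,N\}$ and $I_N(0)=I_N(1)=0$, and use monotone convergence. By Cauchy–Schwarz, $D\eta_m^2\le JJ'$. Therefore

$$
D\int_0^t\eta_m^2\,ds\le P(t),\qquad D\int_0^t\langle|\nabla c|^2\rangle\,ds\le h(t). \tag{5}
$$

**Energy.** We use a background flow, as in [10]. Let $u_*=Uz/\delta$ for $|z|\le\delta$ and $u_*=U\operatorname{sign}z$ elsewhere, with $\delta$ fixed at its value at time $t$. For $\mathbf v=\mathbf u-u_*\mathbf e_1$,

$$
\frac d{ds}\langle|\mathbf v|^2\rangle+\nu\langle|\nabla\mathbf u|^2\rangle+\nu\langle|\nabla\mathbf v|^2\rangle=\frac{2\nu U^2}{\delta}-2\langle u_*'v_1w\rangle+2gF .
$$

Since $w$ has zero horizontal mean, the horizontal mean of $v_1$ may be subtracted in the shear term. The horizontal Poincaré inequality then gives

$$
2|\langle u_*'v_1w\rangle|\le\frac U\delta\min\big\{\langle|\mathbf v|^2\rangle,\ \ell^2\langle|\nabla\mathbf v|^2\rangle\big\}.
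$$

This is at most $\langle|\mathbf v|^2\rangle/t$ if $t\le\ell^2/\nu$, and at most $\nu\langle|\nabla\mathbf v|^2\rangle$ otherwise. Moreover $\nu t/\delta\le\delta$ and $\langle|\mathbf v(0)|^2\rangle\lesssim E$. By (2), $2\int_0^sF\le h^2$ for $s\le t$, where $h=h(t)$. Gronwall's inequality now gives

$$
K:=\max_{s\le t}\langle|\mathbf v|^2\rangle+\nu\int_0^t\langle|\nabla\mathbf u|^2\rangle\,ds\lesssim E+gh^2. \tag{6}
$$

**Thickness.** Splitting the integral at $|z|=h$ shows that $\langle(c-\chi)^2\rangle\le\langle|c-\chi|\rangle\lesssim h$. Any function of $z$ may be subtracted from $c$ in $F$. With the Poincaré inequality, this gives three estimates:

$$
|F|\lesssim\langle w^2\rangle^{1/2}h^{1/2},\qquad |F|\lesssim\ell\langle|\nabla\mathbf u|^2\rangle^{1/2}h^{1/2},\qquad |F|\le\ell^2\langle|\nabla\mathbf u|^2\rangle^{1/2}\langle|\nabla c|^2\rangle^{1/2}.
$$

Integrating each in time and using (5) and (6), we obtain $\int_0^t|F|\lesssim\tau\sqrt{Kh}$. So (2) implies

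$$
h^2\lesssim d^2+Dt+\tau E^{1/2}h^{1/2}+\tau g^{1/2}h^{3/2},
$$

and Young's inequality gives $h\lesssim H$. It follows that $\sqrt{Kh}\lesssim G$. Also $G\tau\lesssim H^2$, because $E\tau^2\le H^3$ and $g\tau^2\le H$. Together with (2) and (5), this proves (3).

**Wrinkling.** We apply to $\mathbf q=\nabla c$ the argument used in [3] for the vorticity. For $r=(|\mathbf q|^2+\epsilon^2)^{1/2}$,

$$
(\partial_t+\mathbf u\cdot\nabla-D\Delta)r+D\,\frac{|\nabla\mathbf q|^2-|\nabla r|^2}{r}=-\frac{q_iq_j\partial_iu_j}{r}.
$$

The numerator on the left is nonnegative. Where $\mathbf q\ne0$ it is at least $|\mathbf q|^2|\nabla\mathbf n|^2$. Integrate the equation for $r-\epsilon$ and let $\epsilon\to0$. By (5) and (6),

$$
\eta_m(t)+D\int_0^t\langle|\nabla c||\nabla\mathbf n|^2\rangle\,ds\le\eta_0+\int_0^t\langle|\nabla\mathbf u||\nabla c|\rangle\,ds\le\eta_0+\sqrt{\frac{Kh}{\nu D}}. \tag{7}
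$$

For nonsmooth $c_0$, start at a time $s>0$ and let $s\to0$. This is permitted because $\nabla\mathbf u$ is bounded, so that $\limsup_{s\to0}\eta_m(s)\le\eta_0$.

The matrix $\nabla\mathbf n$ has rank at most two, so $\kappa^2\le2|\nabla\mathbf n|^2$. Hence $W_m^2\le2\eta_m\langle|\nabla c||\nabla\mathbf n|^2\rangle$. Since $\eta_m(t)\ge1$, (4) follows. ∎

The first inequality in (5) is a form of the effective-diffusivity principle of [11, 12], and is an equality for pure diffusion. It uses only the scalar equation, so it also applies to the model of [5]. Combined with the energy estimate of that paper, it lowers the constant $\pi/36$ in their perimeter bound to $1/24$.

**Growth laws.** Start from the step, so that $d=0$ and $\eta_0=1$. Use $\tau\le t$ and $\overline{W_m}^{\,2}\le\overline{\eta_m}\;\overline{W_m^2/\eta_m}$. When buoyancy or shear dominates the initial and diffusive terms in $H$ and $E$, Theorem 1 gives the following bounds, up to absolute constants.

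| Dominant effect | $h$ | $\big(\overline{\eta_m^2}\big)^{1/2}$ | $\overline{W_m}$ |
|---|---|---|---|
| shear | $Ut$ | $U\,t^{1/2}D^{-1/2}$ | $U^{3/2}\,t^{1/4}\,\nu^{-1/4}D^{-1}$ |
| buoyancy | $gt^2$ | $g\,t^{3/2}D^{-1/2}$ | $g^{3/2}\,t^{7/4}\,\nu^{-1/4}D^{-1}$ |

In each row the ratio of the last two entries is the inverse Batchelor length $(\mathcal E/\nu D^2)^{1/4}$. Here $\mathcal E=U^2/t$ or $g^2t$ is the dissipation rate expected from turbulence phenomenology (see [13] for the buoyant case). No such phenomenology was assumed in the proof.

**Saturation.** The definition of $\tau$ gives

$$
g\tau^2\le Ra\,\min\{\ell,\sqrt{Dt}\},\qquad \tau^2\le\min\{\ell^2t/\nu,\ \ell\,t^{3/2}/\nu^{1/2}\}.
$$

Buoyancy therefore contributes at most $\ell\,Ra$ to $H$, whereas the inviscid late-time estimate of [5] grows like $t^{3/2}$. Inserting these inequalities in (3) gives, at all times,

$$
\big(\overline{\eta_m^2}\big)^{1/2}\lesssim1+\frac d{\sqrt{Dt}}+Ra+Sc^{1/2}\Big(Re+Re^{2/3}+(E_0\ell/\nu^2)^{1/3}\Big). \tag{8}
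$$

For fixed parameters and $t\to\infty$, $\tau$ is constant and $G$ grows at most like $t^{3/4}$. Thus every global solution satisfies

$$
\overline{\eta_m^2}\to1,\qquad \overline{W_m}\to0 .
$$

Algebraic growth of these means is necessarily transient.

## 4 Fingers of nearly maximal surface-area

We now show that the buoyant terms in these area bounds have the right size. The mechanism is the vertical exchange flow known from tubes and periodic convection [14, 15]. General nonlinear instability results such as [16] do not quantify how the final amplitude depends on $Ra$. We follow the instability until the slopes are almost of order $Ra$. For this we use analytic norms adapted to a slender geometry, in the spirit of [17].

Let $Sc\ge1$, and let $\sigma\in[1,3)$ be the positive root of

$$
(\sigma+Sc)(\sigma+1)=4Sc .
$$

For $T$ with $2\ln Ra\le T\le Ra^{1/2}$, put $d=\varphi(0)\,\ell\,Ra/4$ and $\rho=d/T$. Take

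$$
c_0=\Phi(z/d)-\frac{\varphi(0)}T\,a_0e^{-\sigma T}\,e^{-z^2/2\rho^2}\,\psi, \tag{9}
$$

with one of two patterns:

- **Cells:** $\psi=\cos(x_1/\ell)+\cos(x_2/\ell)$ and $\mathbf u_0=0$.
- **Rolls:** $\psi=\cos(x_2/\ell)$ and $\mathbf u_0=u_1(z)\mathbf e_1$, where $u_1$ is any smooth shear profile with the decay required in section 2.

**Theorem 2.** *There are absolute constants $a_0>0$ and $Ra_0$ such that, for $Ra\ge Ra_0$, these data give a smooth solution of (1) up to the time $t_*=T\ell^2/D$. Initially $h=d$, and $\eta_0-1$, $\eta(\frac12,0)-1$ and $\ell W(\frac12,0)$ are $O(1/Ra)$. For $t_*-\ell^2/D\le t\le t_*$,*

$$
\eta(\tfrac12,t)\asymp Ra/T,\qquad \eta_m(t)\gtrsim Ra/T^2 .
$$

*On the same time interval,*

$$
\ell W(\tfrac12,t)\asymp\eta(\tfrac12,t)\quad\text{for cells},\qquad \ell W(\tfrac12,t)\le2\quad\text{for rolls}.
$$

*All constants are independent of $Sc$ and of the shear profile.*

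*Proof.* In the roll case nothing depends on $x_1$, so $u_1$ solves a linear advection–diffusion equation and does not act on the other unknowns. We may therefore take $\mathbf u_0=0$.

The perturbation in (9) has zero horizontal mean, so $h(0)=d$. It is small and decays faster than the tails of $\Phi(z/d)$, so $0<c_0<1$.

**Rescaling.** Use the units $\ell$ and $\ell^2/D$. Put $z=\rho Z$, $\varepsilon=1/\rho\le1$ and $d_t=(d^2+2t)^{1/2}$. Write

$$
\mathbf u=(\mathbf v,\rho\,\omega),\qquad c=\Phi(z/d_t)-\frac{\varphi(0)}T\theta,\qquad f=(\mathbf v,\omega,\theta).
$$

Expand in the modes $e^{i(\mathbf k\cdot\mathbf x+\zeta Z)}$, with $\mathbf k\in\mathbb Z^2$ and $\zeta\in\mathbb R$. The transform is normalized so that products become convolutions. With $\Lambda=|\mathbf k|^2+\varepsilon^2\zeta^2$, the linear part of (1) is

$$
\begin{aligned}
\partial_t\hat{\mathbf v}&=-Sc\,\Lambda\hat{\mathbf v}-4Sc\,\frac{\mathbf k\zeta}\Lambda\hat\theta,\\
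\partial_t\hat\omega&=-Sc\,\Lambda\hat\omega+4Sc\,\frac{|\mathbf k|^2}\Lambda\hat\theta,\\
\partial_t\hat\theta&=-\Lambda\hat\theta+\hat\beta*\hat\omega ,
\end{aligned} \tag{10}
$$

where $\beta(Z,t)=(d/d_t)\exp(-\rho^2Z^2/2d_t^2)$. The mode $\hat\omega(0,\zeta)$ vanishes throughout.

The nonlinear term is $-B(f,f)$. Here $B(f,f')$ is obtained from $\nabla_{\mathbf x}\cdot(\mathbf vf')+\partial_Z(\omega f')$ by applying to its velocity components the rescaled Leray projection

$$
(\mathbf N,N_3)\mapsto\Big(\mathbf N-\frac{\mathbf k(\mathbf k\cdot\mathbf N+\zeta N_3)}\Lambda,\ \ \frac{|\mathbf k|^2N_3-\varepsilon^2\zeta\,\mathbf k\cdot\mathbf N}\Lambda\Big). \tag{11}
$$

Let $m=\max\{1,|\mathbf k|\}$ and $\mu=m+|\zeta|$, and define

$$
[f]=m|\hat{\mathbf v}|+\mu|\hat\omega|+\mu|\hat\theta|,\qquad \|f\|_\lambda=\sum_{\mathbf k}\int e^{\lambda\mu}[f]\,d\zeta .
$$

**Nonlinear estimate.** For $\mathbf k\neq0$ we have

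$$
\frac{m|\mathbf k||\zeta|}\Lambda\le\mu,\qquad \frac{\mu\,\varepsilon^2|\zeta||\mathbf k|}\Lambda\le2m .
$$

Hence (11) is bounded for the weight $m|\mathbf N|+\mu|N_3|$, uniformly in $\varepsilon$. For $\mathbf k=0$ it simply removes $N_3$.

Both $m$ and $\mu$ are subadditive and at least $1$. At a sum of two frequencies, each is therefore at most twice the product of its two values. Before projection, the weighted components of $B$ are bounded by

$$
\mu m\,\big((|\hat{\mathbf v}|+|\hat\omega|)*|\hat{\mathbf v}'|\big)\qquad\text{and}\qquad \mu m\,(|\hat{\mathbf v}|*|\hat\phi'|)+\mu^2(|\hat\omega|*|\hat\phi'|),
$$

where $\phi'$ is $\omega'$ or $\theta'$. Each expression is $\lesssim\mu\,([f]*[f'])$. Thus

$$
\|B(f,f')\|_\lambda\lesssim\|\mu f\|_\lambda\|f'\|_\lambda+\|f\|_\lambda\|\mu f'\|_\lambda . \tag{12}
$$

**Linear estimate.** We claim that the propagator $\mathcal L$ of (10) satisfies

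$$
\|\mathcal L(t,s)f\|_\lambda\lesssim e^{\sigma(t-s)}\|f\|_\lambda\qquad(0\le\lambda\le3,\quad 0\le s\le t\le T). \tag{13}
$$

The function $\hat\beta$ is a Gaussian of mass at most $1$ and standard deviation at most $1/T$. Shifting $\zeta$ by $\zeta'$ multiplies $\mu e^{\lambda\mu}$ by at most $e^{4|\zeta'|}$. So convolution with $\hat\beta$ has norm at most $b=1+C/T$.

Let $X$ and $Y$ be the contributions of $\omega$ and $\theta$ to the norm from the modes $\mathbf k\ne0$. For these modes $\Lambda\ge1$. By Duhamel's formula, $(X,Y)$ is dominated by the solution of the cooperative system

$$
X'=Sc\,(4Y-X),\qquad Y'=bX-Y .
$$

This system has the positive solution $e^{\sigma_bt}\big((\sigma_b+1)/b,\ 1\big)$, where $(\sigma_b+Sc)(\sigma_b+1)=4b\,Sc$. Since $\partial\sigma_b/\partial b\le4$, we have $\sigma_b\le\sigma+C/T$. This proves (13) for $X$ and $Y$.

By the first equation of (10), the contribution of $\mathbf v$ exceeds its initial value by at most $4\max Y$. The modes with $\mathbf k=0$ only decay. This proves the claim.

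**Existence.** We use a Cauchy–Kovalevskaya norm of the type in [18]. Put $a(t)=a_0e^{\sigma(t-T)}$ and $\Gamma(t,\lambda)=2-\lambda-Ma(t)$, where $M$ is chosen below. Define

$$
|||f|||=\sup\ a(t)^{-1}\big(\|f(t)\|_\lambda+\Gamma^{1/2}\|\mu f(t)\|_\lambda\big),
$$

with the supremum taken over $0\le t\le T$, $\lambda\ge0$ and $\Gamma>0$.

The initial perturbation is $\theta=a(0)e^{-Z^2/2}\psi$. By (13), the linear solution $f^0$ satisfies $\|f^0(t)\|_3\lesssim a(t)$, so $|||f^0|||\lesssim1$.

Suppose $|||f|||,|||f'|||\le1$. Then (12) and (13) give

$$
\|\mathcal L(t,s)B(f,f')(s)\|_\lambda\lesssim a(t)a(s)\,\Gamma(s,\lambda)^{-1/2}.
$$

Apply this at $\lambda'=\lambda+\Gamma(s,\lambda)/2$ and use $\mu e^{\lambda\mu}\le e^{\lambda'\mu}/(\lambda'-\lambda)$. The result is

$$
\|\mu\,\mathcal L(t,s)B(f,f')(s)\|_\lambda\lesssim a(t)a(s)\,\Gamma(s,\lambda)^{-3/2}.
$$

Since $a(s)\,ds=-d\Gamma/(\sigma M)$, integration shows that the bilinear map $(f,f')\mapsto\int_0^t\mathcal L(t,s)B(f,f')\,ds$ has norm at most $C/M$.

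Fix $M$ large and require $a_0\le1/(2M)$. The contraction principle gives a solution of

$$
f=f^0-\int_0^t\mathcal L(t,s)B(f,f)\,ds
$$

with $|||f|||\lesssim1$. Since $\Gamma(t,1)\ge1/2$, it satisfies

$$
\|f(t)\|_1\lesssim a(t),\qquad \|f(t)-f^0(t)\|_1\lesssim a(t)^2. \tag{14}
$$

The constants do not depend on $a_0$. The norm $\|\cdot\|_1$ controls derivatives of every order, so the solution is smooth and bounded with all its derivatives. The exponential decay of the data in $z$ persists by standard weighted estimates, because the nonlocal part of the Leray kernel decays exponentially in a horizontally periodic domain.

**Growth at the centre.** Only modes with $|\mathbf k|=1$ occur in $f^0$. Hence $\omega^0=A_1(Z,t)\psi$ and $\theta^0=A_2(Z,t)\psi$. By (10), the values $y_j(t)=A_j(0,t)$ satisfy

$$
y_1'=Sc\,(4y_2-y_1+r_1),\qquad y_2'=y_1-y_2+r_2,\qquad (y_1,y_2)(0)=(0,a(0)).
$$

The remainders come from $\varepsilon^2\zeta^2$ and from $1-\beta(0,t)\le T/d^2$. Therefore $|r_j|\lesssim T^2d^{-2}a(t)$.

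The combinations $y_2+y_1/(\sigma+Sc)$ and $y_2-y_1/(\sigma+1)$ diagonalize this system, with rates $\sigma$ and $-(\sigma+1+Sc)$. Duhamel's formula gives

$$
y_2+\frac{y_1}{\sigma+Sc}=a(t)\big(1+O(T^3/d^2)\big),\qquad y_2-\frac{y_1}{\sigma+1}\ge-C\,\frac{T^2}{d^2}\,a(t).
$$

We have $T^3/d^2\lesssim Ra^{-1/2}$ and $(\sigma+Sc)/(2\sigma+Sc+1)\ge1/2$. Eliminating $y_1$ gives, for large $Ra$,

$$
a(t)/3\le y_2(t)\lesssim a(t). \tag{15}
$$

**Level-sets.** The level $\gamma=\frac12+\varphi(0)Z_0/T$ is given by

$$
\int_0^Z\beta\,dZ'-\theta(\mathbf x,Z,t)=Z_0 .
$$

Take $|Z_0|\le a_0$ and $T-1\le t\le T$, so that $a(t)\asymp a_0$. By (14), all solutions of this equation lie in $|Z|\lesssim a_0$. There the left side is strictly increasing in $Z$, provided $a_0$ is small. So the level-set is a single graph $z=\mathcal Z(\mathbf x)$.

In this region $\beta=\beta(0,t)+O(a_0^2)$ and $\partial_Z\beta=O(a_0)$. By (14), the first and second horizontal derivatives of $\theta$ agree with those of $y_2\psi$ up to $O(a_0^2)$. Differentiating implicitly twice and using (15), we obtain

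$$
\nabla\mathcal Z=Q\big(\nabla\psi+O(a_0)\big),\qquad \nabla^2\mathcal Z=Q\big(\nabla^2\psi+O(a_0)\big),\qquad Q=\frac{\rho\,y_2}{\beta(0,t)}\asymp a_0\rho .
$$

Now fix $a_0$ as a small absolute constant. Then $Q\asymp Ra/T\gg1$ and $\eta(\gamma,t)\asymp Q$. These levels fill an interval of length $\asymp1/T$, so $\eta_m\gtrsim Ra/T^2$.

For a graph,

$$
|\kappa|\,dS=\Big|\Delta\mathcal Z-\frac{\nabla\mathcal Z\cdot\nabla^2\mathcal Z\,\nabla\mathcal Z}{1+|\nabla\mathcal Z|^2}\Big|\,d\mathbf x .
$$

The density on the right is always $\lesssim Q$. For cells, at $\mathbf x=(\pi/2,0)$ we have $\nabla\psi=(-1,0)$ and $\nabla^2\psi=\operatorname{diag}(0,-1)$. The density is thus at least $Q/2$ on a fixed neighbourhood of that point, and $W\asymp Q$.

For rolls, $2\pi W$ is the total variation of $\arctan\mathcal Z'$. On each of the two intervals where $|\sin x_2|\le1/2$, $\mathcal Z''$ has one sign, so each interval contributes at most $\pi$. Elsewhere $|\mathcal Z'|\ge Q/4$, and the contribution is $O(1/Q)$. Hence $W\le2$.

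Finally, at $t=0$ the level $\frac12$ is a graph of $C^2$ norm $\lesssim\rho\,a(0)\lesssim Ra\,e^{-T}\le1/Ra$. Directly from (9), $\eta_0-1\lesssim\rho\,a(0)$ as well. ∎

**Sharpness in $Ra$ and $Sc$.** Take cells with $T=2\ln Ra$. Theorem 2 and (8) give, at time $t_*$,

$$
\frac{Ra}{(\ln Ra)^{5/2}}\lesssim\big(\overline{\eta_m^2}\big)^{1/2}\lesssim Ra .
$$

The level $\frac12$ itself reaches $\eta\asymp\ell W\asymp Ra/\ln Ra$.

At fixed $\nu$, $g$ and $\ell$, the Rayleigh number is proportional to $Sc$. Consider initial layers with $d\le\ell\,Ra$ and bounded $\eta_0$ and $E_0$, and times $t\ge\ell^2/D$. In this class the largest attainable root-mean-square mixing-efficiency is linear in $Sc$, up to logarithms.

**Sharpness of the exponent $3/2$.** Fix $Sc\ge1$ and a time $t\le\ell^2/D$ for which $R=g\,t^{3/2}D^{1/2}/\nu$ is large. Let $n$ be the least integer with $T=n^2Dt/\ell^2\ge2\ln R$. Then $T\le8\ln R$.

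Apply Theorem 2 to cells of period $L/n$. Their Rayleigh number is $R/T^{3/2}$, and $t_*=t$. The resulting solution is also $L$-periodic. It starts from rest with $d\le gt^2$ and $\eta_0$ close to $1$. Together with (3), this gives

$$
\frac{g\,t^{3/2}}{Sc\,D^{1/2}(\ln R)^4}\lesssim\big(\overline{\eta_m^2}\big)^{1/2}\lesssim\frac{g\,t^{3/2}}{D^{1/2}},\qquad W(\tfrac12,t)\asymp\frac{g\,t}{\nu(\ln R)^2}.
$$

The solution depends on the chosen time $t$, so it is the envelope of the solutions that follows the $t^{3/2}$ law.

## 5 Concluding remarks

Surface-area and wrinkling in a buoyant shear layer obey algebraic upper bounds whose exponents do not depend on the Schmidt number. In a periodic cell their growth is transient. The exponent $3/2$ and the ceiling $Ra$ for the area are attained, up to logarithms, by solutions that start almost flat. Wrinkling is bounded in terms of area through (4). The rolls show that a large area does not force large wrinkling, at any shear and however large $Ra$ is.

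The upper bounds concern classical solutions and means over levels and time. The extremal solutions start from a diffuse layer, and we have not shown that the same values can be reached from a sharp step. For the wrinkling, the examples give the exponent $1$ and Theorem 1 gives $7/4$; the optimal value remains open. The large-eddy results of [1] are not addressed here.

## References

1. B.J. Geurts. Buoyant turbulent mixing in shear layers. arXiv:nlin/0202064, 2002.
2. B.C. Blakeley, B.J. Olson, J.J. Riley. Self-similarity of scalar isosurface area density in a temporal mixing layer. *J. Fluid Mech.* 951: A44, 2022.
3. P. Constantin. Navier–Stokes equations and area of interfaces. *Commun. Math. Phys.* 129: 241, 1990.
4. P. Constantin, I. Procaccia, K.R. Sreenivasan. Fractal geometry of isoscalar surfaces in turbulence: theory and experiments. *Phys. Rev. Lett.* 67: 1739, 1991.
5. K. Kalinin, G. Menon, B. Wu. Scale invariant bounds for mixing in the Rayleigh–Taylor instability. arXiv:2303.01889, 2023.
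6. G. Menon, F. Otto. Dynamic scaling in miscible viscous fingering. *Commun. Math. Phys.* 257: 303, 2005.
7. J. Park. Growth of curvature and perimeter of temperature patches in the 2D Boussinesq equations. arXiv:2309.11232, 2023.
8. F. Gancedo, R. Granero-Belinchón, Z. Hu, E. Salguero, Y. Yao. Unstable interface dynamics for gravity Stokes flow. arXiv:2601.18460, 2026.
9. D. Bakry, M. Ledoux. Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* 123: 259, 1996.
10. C.R. Doering, P. Constantin. Energy dissipation in shear driven turbulence. *Phys. Rev. Lett.* 69: 1648, 1992.
11. K.B. Winters, E.A. D'Asaro. Diascalar flux and the rate of fluid mixing. *J. Fluid Mech.* 317: 179, 1996.
12. N. Nakamura. Two-dimensional mixing, edge formation, and permeability diagnosed in an area coordinate. *J. Atmos. Sci.* 53: 1524, 1996.
13. M. Chertkov. Phenomenology of Rayleigh–Taylor turbulence. *Phys. Rev. Lett.* 91: 115001, 2003.
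14. G.I. Taylor. Diffusion and mass transport in tubes. *Proc. Phys. Soc. B* 67: 857, 1954.
15. E. Calzavarini, C.R. Doering, J.D. Gibbon, D. Lohse, A. Tanabe, F. Toschi. Exponentially growing solutions in homogeneous Rayleigh–Bénard convection. *Phys. Rev. E* 73: 035301, 2006.
16. H.J. Hwang, Y. Guo. On the dynamical Rayleigh–Taylor instability. *Arch. Ration. Mech. Anal.* 167: 235, 2003.
17. M. Paicu, P. Zhang, Z. Zhang. On the hydrostatic approximation of the Navier–Stokes equations in a thin strip. *Adv. Math.* 372: 107293, 2020.
18. R.E. Caflisch. A simplified version of the abstract Cauchy–Kowalewski theorem with weak singularities. *Bull. Amer. Math. Soc.* 23: 495, 1990.
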